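# On the Complexity of Model Checking Guarded Negation Fixpoint Logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** UNFP and GNFP are the fragments of least fixpoint logic in which negation is unary, respectively guarded. Since their introduction in 2011, their model-checking problems have been known to be $\mathsf{P^{NP}}$-hard and to lie in $\mathsf{NP^{NP}}\cap\mathsf{coNP^{NP}}$. We first close this gap: both problems are $\mathsf{P^{NP}}$-complete, with no bound on arities or on fixpoint alternation. The proof translates a formula into a small nested fixpoint, to which a recent polynomial-time black-box algorithm applies. We then allow fixpoints to have unguarded parameters, and prove that model checking at parameter depth $k$ is $\Delta^p_{k+2}$-complete for every $k$. Hardness already holds for alternation-free sentences with unary negation, over a fixed three-element structure.

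## 1. Introduction

**Fixpoint logics.** Least fixpoint logic adds recursion to first-order logic. It contains both Datalog and the modal $\mu$-calculus. Its satisfiability problem is undecidable, and checking a given sentence on a given finite structure is EXPTIME-complete [Var82]. This has led to a long search for fragments that keep recursion and behave better.

**Restricting negation.** One successful approach leaves existential quantification free and restricts negation. In UNFP [tCS13], only formulas with at most one free variable may be negated. In GNFP [BtCS15], the free variables of a negated formula must occur together in an atom. Both logics contain unions of conjunctive queries and the $\mu$-calculus, and both are decidable.

The same papers left the complexity of model checking open, between $\Delta_2^p=\mathsf{P^{NP}}$ and $\Sigma_2^p\cap\Pi_2^p$. A fast algorithm for explicitly given parity games does not settle the question. A block of quantifiers offers exponentially many moves to the player who owns it, and because of negation both players own such blocks.

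**Parameters.** In GNFP, the body of a fixpoint cannot mention a first-order variable quantified outside it. Benedikt, Bourhis and Vanden Boom [BBV16] lifted this restriction and obtained the logic GNFP-UP. It is still decidable, and the cost of satisfiability depends on the *parameter depth*, which counts how often nested fixpoints introduce new parameters.

**Our contributions.** We prove that model checking is complete for the following classes. The *width* of a formula is the largest number of free first-order variables in a subformula.

| | depth $0$ (UNFP, GNFP) | fixed depth $k$ | unbounded depth |
|---|---|---|---|
| unbounded width | $\Delta_2^p$ | $\Delta_{k+2}^p$ | PSPACE |
| fixed width $\ge 2$ | PTIME | PTIME | PSPACE |

The main results are the first two entries of the first row. They show that each level of parameters costs exactly one level of the polynomial hierarchy, while fixpoint alternation costs nothing.

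The upper bounds at fixed depth rest on one external result, from a recent preprint: nested fixpoints of a black-box monotone function can be computed in polynomial time (Theorem 2.4). Our part is a translation that makes this result applicable although the relations defined by subformulas may be exponentially large. The lower bounds do not depend on it.

**Related works.** The previous bounds for UNFP are those of [tCS13, Theorem 5.6], and [BtCS15] gives the same bounds for GNFP. Completeness for $\Delta_2^p$ was known without alternation, for UNFP [tCS13, Theorem 5.5] and for Datalog with guarded negation [BtCO12, Theorem 7.2]. These works already use an NP oracle to evaluate the existential parts of a formula. With transitive closure in place of fixpoints, the problem is $\mathsf{P}^{\mathsf{NP}[O(\log^2 n)]}$-complete [FFN25].

Unbounded nesting of parameters is known to cause PSPACE-hardness in bounded-variable fixpoint logic [Dzi96] and in nested monadically defined queries [RK13]. The idea of keeping the value of a parameter in a fixpoint variable goes back to the first of these results. At depth $0$ and fixed width, model checking amounts to solving parity games, as in [Var95, BG01]. We know of no earlier classification of model checking for GNFP-UP at fixed positive depth.

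Black-box nested fixpoints were evaluated in quasi-polynomial time in [HS21, ANP21]. The polynomial bound is from [NF26]. It goes through fixpoints of max-norm contractions, for which a polynomial number of queries was achieved in [CLY24], and polynomial time in a 2026 preprint of OpenAI (see [NF26, Section 3.6]).

**Plan of the paper.** Section 2 defines the logics and states the black-box theorem. Section 3 proves the results in the table. Section 4 draws a consequence for the alternating-time $\mu$-calculus.

## 2. Definitions

We write $\Sigma_j^p$ and $\Delta_{j+1}^p=\mathsf{P}^{\Sigma_j^p}$ for the levels of the polynomial hierarchy. Hardness is under polynomial-time many-one reductions, and under logspace reductions for PTIME.

### 2.1. Structures and guards

A structure $\mathfrak A$ is finite and relational, with a non-empty universe $A$. It is given by listing its elements and the tuples of its relations, and $\|\mathfrak A\|$ is the length of this list. The signature is part of the input.

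A *guard* is an atom over the signature, an equality, or $\top$. It *covers* the variables that occur in it. At most $\|\mathfrak A\|$ valuations of these variables satisfy the guard, and they can be listed in polynomial time.

### 2.2. The logics

**Definition 2.1.** The formulas of GNFP-UP are given by
$$\varphi::=\alpha\mid \alpha\wedge Z(\bar x)\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\exists x\,\varphi\mid\alpha\wedge\neg\varphi\mid[\mu Z\bar z.\,\varphi](\bar x),$$
where $\alpha$ is a guard and $Z$ is a fixpoint variable, subject to three conditions:

- in $\alpha\wedge Z(\bar x)$, the guard covers $\bar x$;
- in $\alpha\wedge\neg\varphi$, the guard covers all free first-order variables of $\varphi$;
- in $[\mu Z\bar z.\,\varphi](\bar x)$, the variables $\bar z$ are distinct, and $Z$ is *positive* in $\varphi$, that is, it only occurs under an even number of negations.

The *parameters* of $[\mu Z\bar z.\,\varphi](\bar x)$ are the free first-order variables of $\varphi$ other than $\bar z$. They remain free in the fixpoint formula. That formula states that $\bar x$ belongs to the least fixpoint of the map sending a relation $Z$ to $\{\bar z\mid\varphi\}$.

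UNFP-UP is the fragment in which fixpoint variables are unary and negated formulas have at most one free first-order variable. There we omit the trivial guards $x=x$ and $\top$. The logics GNFP and UNFP consist of the formulas of GNFP-UP and UNFP-UP in which no fixpoint has parameters.

Greatest fixpoints arise as negated least fixpoints. A formula is *alternation-free* if each of its fixpoint subformulas is positive in all its free fixpoint variables. The size $|\varphi|$ is the length of $\varphi$, with no sharing of subformulas. Bound variables are always renamed apart. *Model checking* asks whether $\mathfrak A\models\varphi$, given $\mathfrak A$ and a sentence $\varphi$.

### 2.3. Parameter depth

We use the following form of the measure introduced in [BBV16].

**Definition 2.2.** Let $U$ be a set of first-order variables, none of them bound in $\varphi$. The number $\mathrm{pd}_U(\varphi)$ is $0$ for $\alpha$ and for $\alpha\wedge Z(\bar x)$. For connectives and quantifiers, it is the maximum over the immediate subformulas. For a fixpoint with parameter set $P$,
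$$\mathrm{pd}_U\big([\mu Z\bar z.\,\psi](\bar x)\big)=\begin{cases}\mathrm{pd}_U(\psi)&\text{if }P\subseteq U,\\ 1+\mathrm{pd}_{U\cup P}(\psi)&\text{otherwise.}\end{cases}$$
The *depth* of $\varphi$ is $\mathrm{pd}_\emptyset(\varphi)$.

Note that $\mathrm{pd}_U(\varphi)$ only depends on the members of $U$ that are free in $\varphi$. The sentences of depth $0$ are exactly those of GNFP. The sentence
$$\exists u\,[\mu Zz.\;E(z,u)\vee\exists y\,(E(z,y)\wedge Z(y))](u)$$
has depth $1$ and says that the graph $E$ has a cycle.

### 2.4. Nested fixpoints

We write $\mu h$ and $\nu h$ for the least and greatest fixpoints of a monotone map $h$. If $p\colon L\to L'$ and $q\colon L'\to L$ are monotone maps between finite lattices, then
$$\sigma(q\circ p)=q\big(\sigma(p\circ q)\big)\qquad\text{for }\sigma\in\{\mu,\nu\}.\tag{1}$$
Indeed, $p$ and $q$ restrict to mutually inverse monotone bijections between the two sets of fixpoints.

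**Definition 2.3.** *Terms* are given by
$$t::=Y\mid g(t_1,\dots,t_r)\mid t^c\mid\mu Y.\,t.$$
Each term has a *sort*, which is an explicitly listed finite set, and denotes a subset of its sort. Each *operation* $g$ is a monotone map between the appropriate powersets, and $t^c$ is the complement of $t$ in its sort. In $\mu Y.\,t$, the variable $Y$ has the sort of $t$ and only occurs under an even number of complements. The size of a term is its number of nodes plus the sizes of their sorts.

We use the following result as a black box.

**Theorem 2.4** ([NF26, Section 3.6]). *There is a deterministic algorithm which, given an $n$-element set $D$, a number $d$, and an oracle for a monotone map $f\colon(2^D)^d\to 2^D$, computes the alternating nested fixpoint*
$$\mu S_1.\,\nu S_2.\,\mu S_3\cdots f(S_1,\dots,S_d)$$
*with a number of queries and bit operations polynomial in $n$ and $d$.*

Adding unused arguments to $f$ extends this to any sequence of $\mu$'s and $\nu$'s.

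## 3. Complexity of model checking

### 3.1. Evaluating terms

We first pass from a single nested fixpoint to arbitrary terms. This is the usual vectorial form of the $\mu$-calculus [AN01]. We include the proof because the size of the translation matters.

**Proposition 3.1.** *The value of a closed term can be computed in deterministic polynomial time, given an oracle for its operations.*

*Proof.* Push complements towards the leaves, using
$$g(t_1,\dots,t_r)^c=\tilde g(t_1^c,\dots,t_r^c)\qquad\text{and}\qquad(\mu Y.\,t)^c=\nu Y.\,(t[Y^c/Y])^c.$$
Here $\tilde g(S_1,\dots,S_r)=g(S_1^c,\dots,S_r^c)^c$ is monotone and costs one call to $g$. By the parity condition, all complements cancel.

Let $s_i=\sigma_iY_i.\,t_i$, for $1\le i\le d$, be the fixpoint subterms, each listed after those that enclose it. Adding a vacuous binder, we assume that $s_1$ is the whole term. Let $D_i$ be the sort of $s_i$, and let $D$ be the disjoint union of these sorts.

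Obtain $b_i$ from $t_i$ by replacing each maximal fixpoint subterm $s_j$ with $Y_j$. For sets $T_i\subseteq D_i$ and $S_i\subseteq D$, put
$$b(T_1,\dots,T_d)=\bigsqcup_i b_i(T_1,\dots,T_d),\qquad f(S_1,\dots,S_d)=b(S_1\cap D_1,\dots,S_d\cap D_d).$$
The map $f$ is monotone. The $b_i$ contain no fixpoints, so $f$ is computable in polynomial time with the oracle.

Given $T_1,\dots,T_j$, let $\mathrm{ext}(T_1,\dots,T_j)$ be the $d$-tuple obtained by successively setting $T_i=[\![s_i]\!](T_1,\dots,T_{i-1})$ for $i=j+1,\dots,d$. We claim that, with $T_i=S_i\cap D_i$ for $i\le j$,
$$\sigma_{j+1}S_{j+1}\cdots\sigma_dS_d.\,f(S_1,\dots,S_d)=b(\mathrm{ext}(T_1,\dots,T_j)).\tag{2}$$
For $j=d$ this is the definition of $f$. Assume (2) for some $j\ge1$, fix $S_1,\dots,S_{j-1}$, and let
$$p(S)=S\cap D_j,\qquad q(T)=b(\mathrm{ext}(T_1,\dots,T_{j-1},T)).$$
As a function of $S_j$, the left-hand side of (2) is $q\circ p$. In particular $q$ is monotone.

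Every maximal fixpoint subterm of $t_j$ has index greater than $j$, and its free variables are among $Y_1,\dots,Y_j$. Hence $p(q(T))=[\![t_j]\!](T_1,\dots,T_{j-1},T)$, and so $\sigma_j(p\circ q)=[\![s_j]\!](T_1,\dots,T_{j-1})$. Equation (1) now gives (2) for $j-1$.

At the last step, where $j=1$, the nested fixpoint of $f$ is $q([\![s_1]\!])$. Its $D_1$-component is $p(q([\![s_1]\!]))=[\![s_1]\!]$. Theorem 2.4 computes it in polynomial time. ∎

### 3.2. Model checking UNFP and GNFP

For later use, we treat formulas with free variables. An *instance* is a triple $(\mathfrak A,\varphi,\rho)$. Here $\rho$ assigns a list of tuples to each free fixpoint variable of $\varphi$. It also assigns elements to a set $U$ of first-order variables, which contains all the free variables of $\varphi$ and none of the bound ones. The problem $\mathrm{Eval}_k$ asks whether $\mathfrak A,\rho\models\varphi$, for instances with $\mathrm{pd}_U(\varphi)\le k$.

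Fix an instance. From now on, valuations agree with $\rho$ and are silently extended by it. A fixpoint variable is *inner* if it is bound in $\varphi$. Within any subformula, all free occurrences of an inner variable lie under the same parity of negations. For an inner variable $Z$, let
$$D_Z=\{v(\bar x)\mid \alpha\wedge Z(\bar x)\text{ occurs in }\varphi\text{ and }v\text{ satisfies }\alpha\}.$$
This set has at most $|\varphi|\cdot\|\mathfrak A\|$ elements and is computable in polynomial time. The formula never tests $Z$ outside $D_Z$.

A subformula may have exponentially many satisfying valuations. We therefore represent it by a small set, together with a test that recovers those valuations.

**Definition 3.2.** A *summary* of a subformula $\psi$ consists of a finite set $E$, a term $t$ of sort $E$, and a predicate $\delta(v,S)$, called the *decoder*. Here $v$ is a valuation of the free first-order variables of $\psi$, and $S\subseteq E$. We require that:

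1. every free variable of $t$ is an inner variable $Z$ free in $\psi$; it has sort $D_Z$, and its parity of complements in $t$ is its parity of negations in $\psi$;
2. $\delta$ is monotone in $S$;
3. for every $v$, and every assignment $\eta$ of sets $\eta(Z)\subseteq D_Z$ to the inner variables,
$$\mathfrak A,v,\eta\models\psi\iff\delta(v,[\![t]\!]_\eta).$$

The essential point is that $[\![t]\!]_\eta$ does not depend on $v$.

**Lemma 3.3.** *If $\mathrm{pd}_U(\varphi)=0$, then every subformula of $\varphi$ has a summary. The terms can be built in polynomial time, and the decoders are decided by a single NP procedure. Each operation is computable in polynomial time with calls to the decoders.*

*Proof.* We proceed by induction on $\psi$, writing $(E_i,t_i,\delta_i)$ for the summary of $\psi_i$.

- If $\psi$ is $\alpha$, or $\alpha\wedge Z(\bar x)$ with $Z$ not inner, let $E=\emptyset$ and let $t$ be the constant $\emptyset$. The decoder evaluates $\psi$ directly.

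- If $\psi=\alpha\wedge Z(\bar x)$ with $Z$ inner, let $E=D_Z$ and $t=Z$. The decoder checks that $v$ satisfies $\alpha$ and that $v(\bar x)\in S$.

- If $\psi$ is $\psi_1\wedge\psi_2$ or $\psi_1\vee\psi_2$, let $E=E_1\sqcup E_2$ and $t=t_1\sqcup t_2$. The decoder is the conjunction, respectively the disjunction, of $\delta_1(v,S\cap E_1)$ and $\delta_2(v,S\cap E_2)$.

- If $\psi=\exists x\,\psi_1$, keep $E_1$ and $t_1$. The decoder states that $\delta_1(v[x\mapsto a],S)$ holds for some $a\in A$.

- If $\psi=\alpha\wedge\neg\psi_1$, let $E$ be the set of valuations of the variables of $\alpha$ that satisfy $\alpha$. Put
$$g(S)=\{w\in E\mid\delta_1(w,S)\},\qquad t=g(t_1)^c.$$
This is well defined because $\alpha$ covers the free variables of $\psi_1$. The decoder checks that the restriction of $v$ to the variables of $\alpha$ belongs to $S$.

- If $\psi=[\mu Z\bar z.\,\psi_1](\bar x)$, all its parameters lie in $U$. We may thus define, independently of $v$,
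$$\mathrm{Dec}(S)=\{\bar a\mid\delta_1([\bar z\mapsto\bar a],S)\},\qquad g(S)=\mathrm{Dec}(S)\cap D_Z.$$
With a fresh variable $Y$ of sort $E_1$, let
$$E=E_1,\qquad t=\mu Y.\;t_1[g(Y)/Z],\qquad \delta(v,S)\iff v(\bar x)\in\mathrm{Dec}(S).$$

In every case the operations are monotone and conditions 1 and 2 are preserved. Condition 1 for $\psi_1$ shows that the last term is well formed.

Condition 3 is immediate except for fixpoints. In that case, fix $\eta$, and put $H(T)=[\![t_1]\!]_{\eta[Z\mapsto T]}$ and $\mathrm{cut}(T)=T\cap D_Z$. Since $\psi_1$ only tests $Z$ on $D_Z$, the induction hypothesis says that the operator defined by $\psi_1$ is $\mathrm{Dec}\circ H\circ\mathrm{cut}$. By (1), its least fixpoint is
$$\mathrm{Dec}\big(\mu(H\circ\mathrm{cut}\circ\mathrm{Dec})\big)=\mathrm{Dec}\big(\mu(H\circ g)\big)=\mathrm{Dec}([\![t]\!]_\eta).$$
This is condition 3.

We turn to the bounds. No $t_i$ is ever duplicated, and the substitution adds one node per occurrence of $Z$. Thus each term has $O(|\varphi|)$ nodes. Each sort is a disjoint union of at most $|\varphi|$ sets of size at most $|\varphi|\cdot\|\mathfrak A\|$. An operation $g$ needs one call to a decoder per element of its output sort. The possibly large set $\mathrm{Dec}(S)$ is never listed.

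Finally, given the instance, $\psi$, $v$ and $S$, we verify $\delta(v,S)$ by descending through $\psi$. We guess at disjunctions and quantifiers, follow both sides of conjunctions, and enter the bodies of fixpoints. We stop at the atomic cases and at negations, where the test is polynomial. Each subformula is visited at most once, so this is an NP procedure. ∎

**Proposition 3.4.** $\mathrm{Eval}_0$ *is in* $\Delta_2^p$.

*Proof.* The term in the summary of $\varphi$ is closed, and its operations are computable in polynomial time with an NP oracle. By Proposition 3.1, so is its value. One more call to the decoder decides whether $\mathfrak A,\rho\models\varphi$. ∎

Hardness is [tCS13, Theorem 5.6], and also the case $k=0$ of Proposition 3.9 below. Hence:

**Theorem 3.5.** *Model checking UNFP and model checking GNFP are $\Delta_2^p$-complete.*

**Remark 3.6.** Some presentations put the guard on the body of a fixpoint rather than on the occurrences of its variable. Our upper bounds only need a polynomial-time computable set $D_Z$ such that restricting $Z$ to $D_Z$ in the body preserves the least fixpoint. They therefore also hold when the body is guarded by an atom, and when fixpoint variables have bounded arity. They do not cover the more succinct syntax in which "$\bar z$ is guarded" is a primitive for tuples of unbounded length. There, a single binary fact guards $2^m$ tuples of length $m$.

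### 3.3. Model checking at fixed parameter depth

**Proposition 3.7.** *For every $k$, $\mathrm{Eval}_k$ is in $\Delta_{k+2}^p$.*

*Proof.* We use induction on $k$, starting from Proposition 3.4. Let $k\ge1$. We add one case to the construction of Lemma 3.3, for a fixpoint subformula $\psi$ having a parameter outside $U$. The construction does not descend into such a formula.

Let $Z_1,\dots,Z_r$ be the inner variables free in $\psi$. Put $t_i=Z_i$ if $Z_i$ is positive in $\psi$, and $t_i=Z_i^c$ otherwise. Let
$$E=D_{Z_1}\sqcup\dots\sqcup D_{Z_r},\qquad t=t_1\sqcup\dots\sqcup t_r.$$
For $S=S_1\sqcup\dots\sqcup S_r$, let $\eta_S(Z_i)$ be $S_i$ if $Z_i$ is positive in $\psi$, and $D_{Z_i}\setminus S_i$ otherwise. Define
$$\delta(v,S)\iff\mathfrak A,v,\eta_S\models\psi.$$
A formula is monotone in its positive variables and antitone in its negative ones, so $\delta$ is monotone in $S$. Conditions 1 and 3 hold by construction, and the size bounds are unchanged.

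The construction reaches $\psi$ only through fixpoints whose parameters lie in $U$, so $\mathrm{pd}_U(\psi)\le k$. The valuation $v$ fixes all parameters of $\psi$. By Definition 2.2, deciding $\delta(v,S)$ is therefore an instance of $\mathrm{Eval}_{k-1}$, which is in $\Delta_{k+1}^p$.

The procedure for the decoders now runs in NP with an oracle in $\Delta_{k+1}^p$, that is, in $\Sigma_{k+1}^p$. As in Proposition 3.4, we conclude that $\mathrm{Eval}_k\in\mathsf P^{\Sigma_{k+1}^p}=\Delta_{k+2}^p$. ∎

For the lower bounds, let $\mathfrak B$ have universe $\{0,1,\star\}$, with unary relations $P_0,P_1,P_\star$ naming the three elements. Put
$$\mathrm{Bit}(u)=P_0(u)\vee P_1(u),\qquad\mathrm{Opp}(u,x)=(P_0(u)\wedge P_1(x))\vee(P_1(u)\wedge P_0(x)).$$
A set $X$ *stores* the bit $b$ if $X\cap\{0,1\}=\{1-b\}$. A stored bit can be read in two ways:
$$\mathrm{Rd}^+(X,u)=\exists y\,(\mathrm{Opp}(u,y)\wedge X(y)),\qquad\mathrm{Rd}^-(X,u)=\mathrm{Bit}(u)\wedge\neg X(u).$$
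Both formulas depend on $X$ only through $X\cap\{0,1\}$. If $X$ stores $b$, both say that $u=b$. The variable $X$ is positive in the first and negative in the second.

To store a bit, we use the abbreviation
$$\mathbf{let}\ X:=\gamma\ \mathbf{in}\ \psi\quad=\quad\exists y\,\Big(P_\star(y)\wedge\big[\mu Xx.\;\gamma(x)\vee(P_\star(x)\wedge\psi)\big](y)\Big).$$
We require that $X$ does not occur in $\gamma$, that $x$ is not free in $\psi$, and that $X$ is positive in $\psi$ and only occurs inside formulas $\mathrm{Rd}^\pm$.

**Lemma 3.8.** *Under any valuation in $\mathfrak B$ for which $\gamma(x)$ defines $\{1-b\}$, the formula $\mathbf{let}\ X:=\gamma\ \mathbf{in}\ \psi$ holds iff $\psi$ holds when $X$ stores $b$.*

*Proof.* Every value of the operator stores $b$, hence so does its least fixpoint. That fixpoint contains $\star$ iff it makes $\psi$ true, and the truth of $\psi$ only depends on $X\cap\{0,1\}$. ∎

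We reduce from sequentially nested satisfiability. This problem is used in [LMS01] for $j=1$ and in [LMO08] for $j=2$.

> **Problem** $\mathrm{SNSAT}_j$
>
> **Input:** quantified Boolean formulas $Q_1,\dots,Q_m$ in prenex $\Sigma_j$ form, where the free variables of $Q_i$ are among $z_1,\dots,z_{i-1}$.
>
> **Output:** the value of $z_m$, when each $z_i$ in turn receives the value of $Q_i$.

It is $\Delta_{j+1}^p$-hard for every $j\ge1$. Indeed, fix a polynomial-time machine with a $\Sigma_j^p$ oracle and an input, and pad the computation to exactly $m-1$ queries. Consider the statement "if the first answers are $z_1,\dots,z_{i-1}$, then the $i$-th query is positive". It is a $\Sigma_j^p$ predicate of these bits, so the Cook–Levin construction turns it into a formula $Q_i$ of the required form [Wra76]. The formula $Q_m$ expresses acceptance.

**Proposition 3.9.** *For every $k$, model checking alternation-free UNFP-UP sentences of depth at most $k$ on $\mathfrak B$ is $\Delta_{k+2}^p$-hard.*

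*Proof.* Call a formula *simple* if it is an alternation-free UNFP-UP formula with no free fixpoint variable. The main step is to simulate one unrestricted negation with one level of parameters.

**Lemma 3.10.** *For every simple formula $\theta(u_1,\dots,u_n)$ of depth at most $j$, there is a simple formula $\mathrm{Not}(\theta)$ of depth at most $j+1$ that is equivalent to $\neg\theta$ on tuples of bits. It contains a single copy of $\theta$ and $O(n)$ other symbols.*

*Proof.* Define $\mathrm{Not}(\theta)$ as
$$\begin{aligned}&\mathbf{let}\ X_1:=\mathrm{Opp}(u_1,x)\ \mathbf{in}\ \cdots\ \mathbf{let}\ X_n:=\mathrm{Opp}(u_n,x)\ \mathbf{in}\\&\qquad\neg\,\exists w_1\dots w_n\Big(\bigwedge_i\mathrm{Rd}^-(X_i,w_i)\wedge\theta(w_1,\dots,w_n)\Big).\end{aligned}$$
The displayed negation applies to a formula with no free first-order variable. Each $X_i$ occurs under exactly two negations, both inside the innermost $\mathbf{let}$, and no $X_i$ occurs in $\theta$. Hence the formula is well formed and simple.

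The outermost fixpoint has parameters $u_1,\dots,u_n$. The $i$-th has parameters $u_i,\dots,u_n$, so only the first adds to the depth. No $u_i$ occurs in $\theta(w_1,\dots,w_n)$, and the depth is therefore at most $j+1$.

By Lemma 3.8, the negation is evaluated with each $X_i$ storing $u_i$. The reading formulas force $w_i=u_i$, so the formula says $\neg\theta(u_1,\dots,u_n)$. ∎

Now take an instance of $\mathrm{SNSAT}_{k+1}$. Write each $Q_i$ as
$$\exists V_1\,\neg\,\exists V_2\,\neg\cdots\neg\,\exists V_{k+1}\;\beta,$$
with $k$ displayed negations and $\beta$ quantifier-free in negation normal form. Translate literals into atoms $P_1(u)$ or $P_0(u)$, Boolean quantifiers into $\exists u\,(\mathrm{Bit}(u)\wedge\cdots)$, and the $k$ negations by Lemma 3.10. In polynomial time, this yields a simple formula $\theta_i(u_1,\dots,u_{i-1})$ of depth at most $k$ that agrees with $Q_i$ on bits.

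For $s\in\{+,-\}$, let
$$\theta_i^s=\exists u_1\dots u_{i-1}\Big(\bigwedge_{h<i}\mathrm{Rd}^s(Z_h,u_h)\wedge\theta_i\Big),\qquad\gamma_i(x)=(P_0(x)\wedge\theta_i^+)\vee(P_1(x)\wedge\neg\theta_i^-).$$
The output of the reduction is the sentence
$$\Phi\;=\;\mathbf{let}\ Z_1:=\gamma_1\ \mathbf{in}\ \cdots\ \mathbf{let}\ Z_m:=\gamma_m\ \mathbf{in}\ \exists u\,\big(P_1(u)\wedge\mathrm{Rd}^+(Z_m,u)\big).$$
It contains two copies of each $\theta_i$, so it has polynomial size. In $\gamma_i$, each $Z_h$ occurs under zero or two negations, and never inside $\theta_i$. Thus $\Phi$ is well formed and alternation-free. The new fixpoints have no parameters, so $\Phi$ has depth at most $k$.

Suppose that $Z_h$ stores the value of $z_h$ for every $h<i$. Then $\theta_i^+$ and $\theta_i^-$ both have the value of $z_i$, so $\gamma_i$ defines $\{1-z_i\}$. By Lemma 3.8, the rest of $\Phi$ is evaluated with $Z_i$ storing $z_i$. By induction on $i$, we get $\mathfrak B\models\Phi$ iff $z_m=1$. ∎

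Together with Proposition 3.7, this gives:

**Theorem 3.11.** *For every $k\ge0$, model checking GNFP-UP sentences of depth at most $k$ is $\Delta_{k+2}^p$-complete. The same holds for UNFP-UP, and for the alternation-free fragments of both logics.*

In particular, unless the polynomial hierarchy collapses, no polynomial-time translation lowers the depth from $k+1$ to $k$, even if it only has to preserve truth in $\mathfrak B$.

### 3.4. Fixed width and unbounded depth

The same constructions give the remaining entries of the table.

**Theorem 3.12.** *For fixed $k\ge0$ and $w\ge2$, model checking sentences of depth at most $k$ and width at most $w$ is PTIME-complete, for both UNFP-UP and GNFP-UP.*

*Proof.* We follow the induction of Proposition 3.7. For a given $S$, the decoders can be tabulated bottom-up, with at most $|A|^w$ valuations per subformula. Each entry is obtained from earlier tables, from a polynomial test, or from an instance of $\mathrm{Eval}_{k-1}$ of width at most $w$. The decoders thus run in polynomial time, and Proposition 3.1 applies.

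For hardness, alternating reachability is defined by the UNFP formula of width $2$
$$\big[\mu Zz.\;T(z)\vee\big(V_\exists(z)\wedge\exists y\,(E(z,y)\wedge Z(y))\big)\vee\big(V_\forall(z)\wedge\neg\exists y\,(E(z,y)\wedge\neg Z(y))\big)\big](x).\qquad∎$$

**Theorem 3.13.** *Model checking UNFP-UP and GNFP-UP is PSPACE-complete. Hardness holds on $\mathfrak B$ at width $2$.*

*Proof.* Evaluate the formula recursively. For $[\mu Z\bar z.\,\psi](\bar x)$, iterate the operator restricted to $D_Z$ from $\emptyset$ until it stabilizes. Then evaluate $\psi$ at $\bar x$, with the resulting set for $Z$. This is correct by (1). The recursion has depth at most $|\varphi|$ and stores polynomially many bits per level.

For hardness, write a closed quantified Boolean formula as a sequence of existential quantifiers and negations, followed by a matrix in negation normal form. We define a translation $\chi\mapsto\chi^*$ that keeps $\wedge$, $\vee$ and the negations of the prefix. For quantifiers, let
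$$(\exists z\,\chi)^*=\exists u\,\big(\mathrm{Bit}(u)\wedge\mathbf{let}\ X_z:=\mathrm{Opp}(u,x)\ \mathbf{in}\ \chi^*\big).$$
A literal stating that $z=b$ becomes $\exists u\,(P_b(u)\wedge\mathrm{Rd}^s(X_z,u))$. We take $s=+$ if an even number of negations separates the quantifier of $z$ from the matrix, and $s=-$ otherwise.

Each $X_z$ is then positive. No $\chi^*$ has a free first-order variable, so the negations are allowed and the width is $2$. Lemma 3.8 shows that the translation preserves truth. ∎

## 4. Beyond guarded negation

Proposition 3.1 applies to other logics whose one-step operators are hard to compute. The alternating-time $\mu$-calculus AMC [AHK02] is an example. Its modalities are the monotone maps $S\mapsto\mathrm{CPre}(C,S)$, which return the states from which coalition $C$ can force the next state into $S$.

We use two results of [LMO08], where the number of agents is part of the input:

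- on alternating transition systems, membership in $\mathrm{CPre}(C,S)$ is in NP, and ATL model checking is $\Delta_2^p$-hard;
- on implicit concurrent game structures, whose transitions are given by Boolean formulas, membership is in $\Sigma_2^p$, and ATL model checking is $\Delta_3^p$-hard.

The upper bound stated there for full AMC is EXPTIME.

**Corollary 4.1.** *Model checking AMC is $\Delta_2^p$-complete on alternating transition systems, and $\Delta_3^p$-complete on implicit concurrent game structures.*

*Proof.* An AMC formula is a term in which every sort is the set of states. Its operations are constants, union, intersection and the maps $\mathrm{CPre}(C,\cdot)$. Proposition 3.1 gives the upper bounds. The lower bounds follow from the linear translation of ATL into AMC [AHK02]. ∎

## 5. Conclusion

We have shown that model checking UNFP and GNFP is $\mathsf{P^{NP}}$-complete, and that each level of unguarded parameters raises the complexity by exactly one level of the polynomial hierarchy. At every depth, the full logic is no harder than its alternation-free fragment.

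Our algorithms inherit the high polynomial degree of Theorem 2.4, whose algorithm makes no use of the NP oracle between queries. It would be interesting to know whether that oracle allows a simpler evaluation procedure with a small exponent.
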